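\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Explicit partitions into circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ufootnote#1{\let\savedthfn\thefootnote\let\thefootnote\relax
\footnote{#1}\let\thefootnote\savedthfn\addtocounter{footnote}{-1}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{{\cal H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\pf}{\noindent{\bf Proof.}~}
\newcommand{\eop}{\hfill{$\square$}\bigskip}

\newtheorem{thm} {Theorem} [section]
\newtheorem{defi} [thm] {Definition}
\newtheorem{cor} [thm] {Corollary}
\newtheorem{lem} [thm] {Lemma}

\begin{document}

\maketitle

\ufootnote{{\it 2020 Mathematics Subject Classification.}~Primary: 03E15, Secondary: 03C64, 28A75, 52C22}

\ufootnote{{\it Keywords and phrases.}~circle, partition, o-minimal, perimeter}

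\noindent {\bf Abstract.} With the axiom of choice, $\R^3$ can be partitioned into unit circles. Szulkin gave an explicit partition of $\R^3$ into circles of unbounded radii, and it has been asked whether an explicit construction exists with unit circles. We give a negative answer for two large classes of constructions. First, if a partition into circles is locally definable in an o-minimal structure, then each ball meets a circle whose radius is at least a fixed fraction of the radius of the ball. So the linear growth in Szulkin's example cannot be improved. Second, no partition into unit circles is piecewise Lipschitz. This remains true with infinitely many pieces in a bounded region, as long as their perimeters are summable. The existence of a Borel partition into unit circles is left open.

\section{$\!\!\!\!\!\!$ Introduction}

$\bullet$ In this paper, a {\bf circle} is a round circle of positive radius, and $B_R$ is the open ball of $\R^3$ with center $0$ and radius $R$. The following is proved in [C-C], by transfinite induction.

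\begin{thm} \label{CC} (Conway, Croft) There is a partition of $\R^3$ into circles of radius one.\end{thm}

 One can even make the circles pairwise unlinked (see [J-W]). When the radius is allowed to vary, a few formulas are enough (see [S]).

\begin{thm} \label{Sz} (Szulkin) There is a partition of $\R^3$ into circles such that, for each $R\geq 1$, the circles meeting $B_R$ form a semialgebraic family and have radius at most $R$.\end{thm}

 Szulkin starts with the unit circles of a plane which are centered at the points $4k+1$ of an axis, for $k\in\mathbb{Z}$. Each sphere centered at $0$ meets their union in exactly two points, and the rest of this sphere is cut into circles by a pencil of planes.\bigskip

\noindent $\bullet$ This raises the problem of finding an explicit partition in Theorem \ref{CC} (see [MO]). In its widest form, it asks for a Borel partition (see [A-F-H-P] and [Fa]). Fatalini proves in [Fa] that an analytic partition would be Borel, that there is a co-analytic one if $V=L$, and that a partition can exist without a well-ordering of the reals.

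 The negative results that we know are about continuous partitions. The circle through a point cannot depend continuously on this point in the whole of $\R^3$. Moreover, Asimov, Frick, Harrison and Pegden show in [A-F-H-P] that unit circles fibering a connected open set are pairwise linked. These results do not exclude a partition made of several continuous families glued along surfaces, as in Theorem \ref{Sz}. We exclude such partitions, under a definability assumption or a perimeter assumption. We do not solve the Borel form of the problem.\bigskip

\noindent {\bf Notation.} Let $\D$ be the closed unit disc of $\R^2$, and $\T$ be its boundary, also viewed as $\R /2\pi\mathbb{Z}$. Our space of parameters is the closed subset
$${\cal C}:=\{ (c,a,b)\in (\R^3)^3\mid |a|=|b|\ \wedge\ a\cdot b=0\}$$
of $\R^9$. If $p=(c,a,b)\in {\cal C}$ and $w\in\R^2$, then we set $p(w):=c+w_1a+w_2b$, $C(p):=p[\T ]$ and $D(p):=p[\D ]$. The center of $p$ is $c$, and its radius is $|a|$. So $C(p)$ is a circle or a point, and $D(p)$ is its convex hull. We write $\Ha^k$ for the $k$-dimensional Hausdorff measure.\bigskip

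\noindent $\bullet$ We fix an arbitrary o-minimal expansion of the real field (see [D]). For instance, its definable sets can be the semialgebraic sets, or the sets definable from the exponential function and the restricted analytic functions.

\begin{defi} A family $\cal P$ of circles is {\bf definable} if $\{ p\in {\cal C}\mid C(p)\in {\cal P}\}$ is definable with parameters. It is {\bf locally definable} if, for each ball, the members of $\cal P$ meeting this ball form a definable family.\end{defi}

 Here is our first main result. The constant $R_0$ is absolute, and is the same in the whole paper.

\begin{thm} \label{tame} There is $R_0>0$ with the following property. Let $\cal P$ be a locally definable family of pairwise disjoint circles, and $B$ be an open ball of radius $R$, almost every point of which is covered by $\cal P$. Then some member of $\cal P$ meets $B$ and has radius greater than $R/R_0$.\end{thm}

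 By Theorem \ref{Sz}, this is optimal up to the value of $R_0$. It also applies to the unit sphere of $\R^4$, which has a partition into circles of radius $r$ for each $0<r\leq 1$, by [K].

\begin{cor} \label{cortame} (a) There is no locally definable partition of $\R^3$ into circles of bounded radii.\smallskip

(b) If $r>0$ is small enough, then there is no definable partition of the unit sphere of $\R^4$ into circles of radius at most $r$.\end{cor}

\noindent $\bullet$ For unit circles we can drop definability, and allow infinitely many pieces in a bounded region.

\begin{defi} A {\bf cell} is a continuous map $\varphi :\D\rightarrow {\cal C}$ such that the sets $C\big(\varphi (u)\big)$, for $u\in\D\setminus\T$, are pairwise disjoint circles. Their union $V(\varphi )$ is the {\bf body} of $\varphi$. The {\bf perimeter} of $\varphi$ is the length of the loop $\varphi_{\vert\T}$ in $\R^9$.\end{defi}

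\begin{thm} \label{perim} Let $\cal P$ be a partition of $\R^3$ into unit circles. We assume that
$${\cal P}=\Big\{ C(p)\mid p\in N\cup\bigcup_{i\in I}\ \varphi_i[\D\setminus\T ]\Big\}\mbox{,}$$
where $N\subseteq {\cal C}$ is $\Ha^2$-null and $(\varphi_i)_{i\in I}$ is a countable family of cells with pairwise disjoint bodies. Then, for each open ball $B$ of radius $R_0$, the perimeters of the cells whose body meets $B$ have an infinite sum.\end{thm}

 We say that $\cal P$ is {\bf piecewise Lipschitz} if there are Lipschitz maps $\psi_i$ from closed simplices into $\cal C$ with the following two properties. The map $(i,u)\mapsto C\big(\psi_i(u)\big)$, where $u$ ranges over the relative interior of the $i$th simplex, is a bijection onto $\cal P$. Each bounded set meets these circles for only finitely many $i$. This includes the constructions using, locally, finitely many families of class $C^1$ up to the boundary.

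\begin{cor} \label{corlip} There is no piecewise Lipschitz partition of $\R^3$ into unit circles.\end{cor}

 These results can be compared with a theorem of Mauldin about another transfinite construction: a planar set meeting each line in exactly two points is not the union of countably many rectifiable sets and an $\Ha^1$-null set (see [M]).\bigskip

\noindent {\bf Question.} Is there a partition of $\R^3$ into unit circles which is $K_\sigma$ in the space of circles?\bigskip

\noindent $\bullet$ Both theorems come from a parity argument. A typical point is in the body of a cell exactly when it lies on an odd number of the discs spanned by the boundary circles of this cell. If the bodies fill a ball, then the surfaces swept by the boundary circles cancel modulo two. Distinct families of circles can only cancel inside an algebraic surface of bounded degree. We then show that the discs coming from one such surface cover almost every point an even number of times, which is a contradiction.\bigskip

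\noindent $\bullet$ Section 2 contains the parity computations. In Section 3, we reduce the problem to a single algebraic surface. Theorem \ref{tame} is proved in Section 4, and Theorem \ref{perim} in Section 5.

\section{$\!\!\!\!\!\!$ Counting modulo two}

\underline{\bf Tools and notation}\bigskip

 When no measure is mentioned, ``null'' and ``almost every'' refer to Lebesgue measure. We write $\# S$ for the cardinality of $S$, and ``even'' implies finite.

 Let $f$ be a Lipschitz map from a measurable subset of $\R^k$ into $\R^l$, where $k\leq l$. Its Jacobian $Jf$ is defined almost everywhere. The area formula (see 3.2.3 in [Fe]) says that, for each measurable $A$,
$$\int_AJf=\int_{\R^l}\#\big( A\cap f^{-1}(\{ y\} )\big)\ d\Ha^k(y).$$
We will use the following facts, in charts if necessary. The first three come from this formula, and the last one is contained in 3.2.2 in [Fe].\bigskip

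\noindent (A1) If $Jf=0$ almost everywhere on $A$, then $\Ha^k(f[A])=0$.\smallskip

\noindent (A2) If $\Ha^k(Y)=0$, then $Jf=0$ almost everywhere on $f^{-1}(Y)$.\smallskip

\noindent (A3) If $k=l$ and the domain is compact, then almost every $y$ is a {\bf regular value}: it has finitely many pre-images, and $f$ has an invertible derivative at each of them.\smallskip

\noindent (A4) The set where $Jf>0$ is a countable union of measurable sets on which $f$ is bi-Lipschitz.

\begin{lem} \label{parity} Let $\Sigma$ be homeomorphic to the $3$-sphere, $H:\Sigma\rightarrow\R^3$ be continuous, and $y\in\R^3$ have finitely many pre-images. We assume that, at each of them, $H$ is locally injective or has an invertible derivative in some chart. Then the number of pre-images of $y$ is even.\end{lem}

\pf As a map into $\R^3\cup\{\infty\}$, $H$ is not onto, so that its degree is zero. This degree is the sum of the local degrees at the pre-images of $y$ (see Proposition 2.30 in [H]). Each of them is $1$ or $-1$.\eop

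 A rectifiable path becomes Lipschitz after a homeomorphic change of parameter (add the arc length to the parameter), and a homeomorphism of $\T$ extends radially to $\D$. So we will assume that a cell of finite perimeter is Lipschitz on $\T$.

\begin{defi} A {\bf system} is a map $\gamma :X\rightarrow {\cal C}$, where $X$ is a countable disjoint union of compact intervals and copies of $\T$, such that\smallskip

(a) $\gamma$ is Lipschitz on each component of $X$, and $\int_X|\gamma'|<\infty$,\smallskip

(b) the radius $r(s)$ of $\gamma (s)$ is at most one, for each $s\in X$.\end{defi}

\noindent {\bf Notation.} Given a system, we set $C_s:=C\big(\gamma (s)\big)$ and $D_s:=D\big(\gamma (s)\big)$. If $A\subseteq X$, then
$$m_A(x):=\#\{ s\in A\mid x\in C_s\}\mbox{,}\qquad n_A(y):=\#\{ s\in A\mid y\in D_s\} .$$
We say that $A$ is {\bf balanced} in an open set $U$ if $m_A(x)$ is even for $\Ha^2$-almost every $x\in U$.

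 We define $G:X\times\D\rightarrow\R^3$ by $G(s,w):=\gamma (s)(w)$, and $F$ is the restriction of $G$ to $X\times\T$. The centers of the $\gamma (s)$'s form an $\Ha^2$-null set, outside of which $m_X$ and $n_X$ count the pre-images by $F$ and $G$. Both $JF$ and $JG$ are at most $2|\gamma'|$. Thus $m_X$ is finite $\Ha^2$-almost everywhere, and $n_X$ is finite almost everywhere.\bigskip

\noindent\underline{\bf Paths of circles}

\begin{lem} \label{jump} Let $\gamma$ be a system with $X=[0,1]$, and $v\in\R^3\setminus\{ 0\}$. Then, for almost every $y$, the following number is even, where $\sigma$ is the segment $[y,y+v]$:
$$n_X(y)+n_X(y+v)+\sum_{x\in\sigma}\ m_X(x)+\# (\sigma\cap D_0)+\# (\sigma\cap D_1).$$\end{lem}

\pf Let $\Sigma$ be the boundary of the convex set $[0,1]\times\D\times [0,1]$, and $H(s,w,t):=G(s,w)-tv$. The set $\Sigma$ has five faces, given by $t=0$, $t=1$, $w\in\T$, $s=0$ and $s=1$. Almost every $y$ is a regular value of $H$ on each face, is not the image of a point common to two faces, and is such that $\sigma$ contains no center. For such a $y$, the five terms are the numbers of pre-images of $y$ in the five faces. We conclude with Lemma \ref{parity}.\eop

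 If $\gamma$ is a loop, then the last two terms are equal and can be omitted. The next lemma shows that they also disappear for a finite balanced family of paths.

\begin{lem} \label{finite} Let $\gamma$ be a system such that $X$ has finitely many components and is balanced in $B_{R+2}$. Then the parity of $n_X$ is almost everywhere constant in $B_R$.\end{lem}

\pf Cutting the loops, we may assume that the components of $X$ are intervals. Let $E$ be the set of their endpoints. Almost every segment avoids a given $\Ha^2$-null set. So Lemma \ref{jump} gives, for almost every $(y,z)\in B_{R+2}^2$,
$$n_X(y)+n_X(z)\equiv\sum_{e\in E}\ \# ([y,z]\cap D_e)\pmod 2.\leqno (*)$$
We add $(*)$ over the three sides of a triangle. If $C_e$ is a circle, then the number of points at which the boundary of a typical triangle meets $D_e$ is, modulo two, its linking number with $C_e$. If $C_e$ is a point, then this number is zero. So, for almost every triangle in $B_{R+2}$, the sum of the linking numbers of its boundary with the circles $C_e$ is even.

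 Let $C$ be a circle of the form $C_e$ which meets $B_{R+2}$. We choose a point of $C\cap B_{R+2}$ lying on no $C_{e'}$ different from $C$. The small triangles going once around $C$ near this point form a nonempty open set, and they link no $C_{e'}$ different from $C$. Thus $\#\{ e\in E\mid C_e=C\}$ is even.

 If $D_e$ meets $B_R$, then $C_e\subseteq B_{R+2}$. So the right-hand side of $(*)$ is even for almost every $(y,z)\in B_R^2$.\eop

\noindent\underline{\bf Boundaries of cells}\bigskip

 Consider countably many cells, with radii at most one and summable perimeters. Their restrictions to $\T$ form a system, called their {\bf boundary system}.

\begin{lem} \label{cell} Let $\gamma$ be the boundary system of a single cell $\varphi$. Then, for almost every $y$, $n_X(y)$ is odd if and only if $y\in V(\varphi )$.\end{lem}

\pf We set $H(u,w):=\varphi (u)(w)$ on the boundary $\big( (\D\setminus\T )\times\T\big)\cup (\T\times\D )$ of $\D\times\D$. On the first part, which is open, $H$ is injective with range $V(\varphi )$. On the second part, $H$ is the Lipschitz map $G$. Almost every $y$ is a regular value of $G$ outside $G[\T\times\T ]$, and Lemma \ref{parity} applies to such a $y$.\eop

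\begin{lem} \label{fill} Let $\gamma$ be the boundary system of a family of cells whose bodies are pairwise disjoint and cover almost every point of an open ball $B$. Then\smallskip

(a) $n_X$ is odd almost everywhere in $B$,\smallskip

(b) $X$ is balanced in $B$.\end{lem}

\pf (a) We sum Lemma \ref{cell} over the cells. This is possible since $n_X$ is finite almost everywhere.\bigskip

\noindent (b) Let $v$ be one of the three coordinate vectors, and $\pi$ be the projection onto $v^\perp$. By the area formula for $\pi\circ F$, the sum $\sum_{x\in\ell}m_X(x)$ is finite for almost every line $\ell$ parallel to $v$.

 Fix a rational $q>0$. By Lemmas \ref{jump} and \ref{cell}, for almost every $y$, the contribution of a cell to $\sum_{x\in [y,y+qv]}m_X(x)$ has the parity of the number of endpoints of $[y,y+qv]$ in its body. So this sum is even for almost every $y$ with $y,y+qv\in B$. By Fubini's theorem, on almost every $\ell$ this holds for every $q$ and almost every $y\in\ell$. Using short segments, we see that $m_X$ is even at every point of $\ell\cap B$.

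 Let $O$ be the set of points of $B$ where $m_X$ is not even. We proved that the projections of $O$ onto the three coordinate planes are null. By (A2), the three $2\times 2$ minors of the derivative of $F$ vanish almost everywhere on $F^{-1}(O)$. As $O$ is contained in the range of $F$, (A1) gives $\Ha^2(O)=0$.\eop

\section{$\!\!\!\!\!\!$ Surfaces containing many circles}

\underline{\bf Two facts about polynomials}\bigskip

 The analytic surfaces containing two circles through each point are classified in [S-K]. We only need a bound on their degree, but we need it for Lipschitz families overlapping on a set of positive area. We get it by counting parameters, as in the degree reduction argument of [G-K].\bigskip

\noindent {\bf Notation.} Let $\Pi$ be the set of nonzero real polynomials in three variables of degree at most $19$. The zero set of $P$ in $\R^3$ is $Z(P)$. Recall that if $P$ and $Q$ are coprime, then $Z(P)\cap Z(Q)$ has dimension at most one, and is therefore $\Ha^2$-null.

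\begin{lem} \label{poly} Given $39$ circles, there is $P\in\Pi$ vanishing on every circle which meets their union in at least $39$ points.\end{lem}

\pf On a circle, a polynomial of degree at most $19$ is a trigonometric polynomial of degree at most $19$. These trigonometric polynomials form a space of dimension $39$, and the nonzero ones have at most $38$ zeros. As $39^2=1521<1540=\binom{22}{3}$, some $P\in\Pi$ vanishes on the given circles. This $P$ is as desired.\eop

\begin{lem} \label{thin} There is $K>0$ such that, for each $P\in\Pi$, some point of $B_K$ is at distance greater than one from $Z(P)$.\end{lem}

\pf Otherwise, we get a counterexample $P_k$ for each integer $k\geq 1$. We normalize the coefficients of $x\mapsto P_k(kx)$. A subsequence converges to some $Q\in\Pi$. Each point of $B_1$ is within $1/k$ of a zero of the $k$th polynomial, so that $Q$ vanishes on $B_1$, which is impossible.\eop

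 We fix such a $K$, and set $R_0:=K+5$.\bigskip

\noindent\underline{\bf Decomposition of a system}\bigskip

\noindent {\bf Notation.} Let $\gamma$ be a system. Let $\mu$ be the finite measure on $X\times\T$ with density $JF$, and $\nu$ be its projection onto $X$. By (A2), the pre-image by $F$ of an $\Ha^2$-null set is $\mu$-null. We set, for $P\in\Pi$,
$$X_P:=\{ s\in X\mid C_s\subseteq Z(P)\} .$$
This is a closed set. We say that $P$ is {\bf heavy} if it is irreducible and $\nu (X_P)>0$, and we identify proportional polynomials. If $P$ and $Q$ are distinct and heavy, then $\nu (X_P\cap X_Q)=0$, since $Z(P)\cap Z(Q)$ is $\Ha^2$-null. So there are only countably many heavy polynomials.

 Let $X_*$ be the set of $s\in X$ which are in no $X_P$ with $P$ heavy. If a polynomial vanishes on a circle, then so does one of its irreducible factors. Thus $\nu (X_*\cap X_P)=0$ for each $P\in\Pi$.

\begin{lem} \label{null} If $\nu (A)=0$, then $n_A=0$ almost everywhere.\end{lem}

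\pf For almost every $s\in A$, $\gamma'(s)$ exists and $JF(s,\cdot )=0$. If $r(s)=0$, then $JG(s,\cdot )=0$. Otherwise, $\partial_sG(s,w)$ is tangent to $C_s$, and thus parallel to $D_s$, for each $w\in\T$. As it is affine in $w$, it is parallel to $D_s$ for each $w\in\D$, and $JG(s,\cdot )=0$ again. We conclude with (A1).\eop

\begin{lem} \label{alone} The set $E:=\{ (s,t)\in X_*\times\T\mid\exists s'\in X\ \ C_{s'}\not= C_s\ \wedge\ F(s,t)\in C_{s'}\}$ is $\mu$-null.\end{lem}

\pf The set $E$ is analytic, and thus measurable. Assume that $\mu (E)>0$. The image by $F$ of the set where $JF$ is zero or undefined is $\Ha^2$-null, so that we can remove its pre-image from $E$. Now (A4) gives a compact set $L\subseteq E$ of positive measure, contained in one component of $X\times\T$, and a Lipschitz map $(g,\tau )$ from $L$ into one component of $X\times\T$, such that, on $L$,
$$F(s,t)=F\big( g(s,t),\tau (s,t)\big)\mbox{,}\qquad C_{g(s,t)}\not= C_s\mbox{,}$$
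and $JF$ is positive at $(s,t)$ and at $(g,\tau )(s,t)$. In particular, the two radii are positive. Let $S$ be the set of $s$ whose section $L_s$ has positive measure. Then $S$ has positive measure, and each non-null measurable subset of $S$ has positive $\nu$-measure.\bigskip

\noindent {\bf Claim} {\it If $s\in S$, then $M_s:=\{ g(s,t)\mid t\in L_s\}$ has positive measure.}\bigskip

 We view $g$ and $\tau$ as functions of $t\in L_s$. If $M_s$ is null, then by (A2), at almost every point of $L_s$, $g'=0$ and $\tau'$ exists, the derivatives being taken along $L_s$. Where $r>0$, let $e:=\partial_tF/r$ be the unit tangent vector, and $\kappa :=\partial_te/r$ be the curvature vector. The maps $F$ and $e$ are locally Lipschitz in the first variable and smooth in the second one. As $g'=0$, differentiating $F(s,t)=F(g,\tau )$ gives
$$r(s)\, e(s,t)=\tau'\, r(g)\, e(g,\tau ).$$
So there is $\eta\in\{ -1,1\}$ such that $e(s,t)=\eta\, e(g,\tau )$ and $r(s)=\eta\,\tau'\, r(g)$ on a subset of $L_s$ of positive measure. We differentiate the first of these equalities at a non-isolated point of this subset, and get
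$$r(s)\,\kappa (s,t)=\eta\,\tau'\, r(g)\,\kappa (g,\tau )=r(s)\,\kappa (g,\tau ).$$
Thus $C_s$ and $C_g$ have the same tangent line and the same curvature vector at a common point. They are therefore equal, a contradiction.\hfill{$\diamond$}\bigskip

 By the claim, the set $\{ (s,s_1,\ldots ,s_{39})\mid s\in S\ \wedge\ s_1,\ldots ,s_{39}\in M_s\}$ has positive measure. Fubini's theorem gives pairwise distinct $s_1,\ldots ,s_{39}$ such that $S':=\{ s\in S\mid s_1,\ldots ,s_{39}\in M_s\}$ has positive measure. If $s\in S'$, then $s_j=g(s,t_j)$ for some pairwise distinct $t_j$'s. So $C_s$ meets $\bigcup_jC_{s_j}$ in the $39$ distinct points $F(s,t_j)$. Lemma \ref{poly} gives $P\in\Pi$ with $S'\subseteq X_*\cap X_P$. This contradicts $\nu (S')>0$.\eop

 We can now prove the statement from which our two main results will be derived.

\begin{thm} \label{key} Consider countably many cells, with radii at most one and summable perimeters, whose bodies are pairwise disjoint and cover almost every point of $B_{K+5}$. Then their boundary system has a heavy polynomial $P$ such that\smallskip

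(a) $X_P$ is balanced in $B_{K+5}$,\smallskip

(b) the parity of $n_{X_P}$ is not almost everywhere constant in $B_K$.\end{thm}

\pf By Lemmas \ref{fill} and \ref{alone}, and by (A1), $\Ha^2$-almost every $x\in B_{K+5}$ has the following properties: $m_X(x)$ is even, $x\notin F[E]$, and at most one heavy polynomial vanishes at $x$. We call such a point {\it good}.\bigskip

\noindent $\bullet$ Let $x$ be good. If $x\in C_s$ for some $s\in X_*$, then each $C_{s'}$ containing $x$ is equal to $C_s$, and in particular $s'\in X_*$. Otherwise, all the $s$ with $x\in C_s$ belong to the same $X_P$ with $P$ heavy, and to no other one. In both cases, $m_{X_P}(x)\in\{ 0,m_X(x)\}$ for each heavy $P$. So (a) holds for each heavy $P$.\bigskip

\noindent $\bullet$ For $\nu$-almost every $s\in X_*$ with $C_s\subseteq B_{K+5}$, the circle $C_s$ contains a good point, so that $\#\{ s'\in X\mid C_{s'}=C_s\}$ is even. By Lemma \ref{null}, almost every $y\in B_K$ lies on no $D_s$ with $s$ exceptional. For such a $y$, the set $\{ s\in X_*\mid y\in D_s\}$ splits into classes of even size, according to the value of $C_s$. Thus $n_{X_*}$ is even almost everywhere in $B_K$.\bigskip

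\noindent $\bullet$ By Lemma \ref{null} again, $n_X=n_{X_*}+\sum_{P\mbox{\scriptsize\ heavy}}n_{X_P}$ almost everywhere. By Lemma \ref{fill}, $n_X$ is odd almost everywhere in $B_K$. So there is a heavy $P$ such that $n_{X_P}$ is odd on a non-null subset of $B_K$. On the other hand, each point of $D_s$ is within distance one of $C_s$. By Lemma \ref{thin}, $n_{X_P}$ vanishes on a nonempty open subset of $B_K$. This gives (b).\eop

\section{$\!\!\!\!\!\!$ Study of definable families}

 We use the following properties of o-minimal expansions of the real field (see Chapters 3, 4, 6 and 8 in [D]).\smallskip

\noindent - A definable equivalence relation has a definable transversal.\smallskip

\noindent - A compact definable set is definably homeomorphic to a finite simplicial complex, in such a way that a given definable subset becomes a union of open simplices.\smallskip

\noindent - Definable maps do not increase dimension, and a definable subset of $\R^3$ of dimension at most two is null.\smallskip

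\noindent - A definable function of one variable is piecewise monotone. In particular, a bounded continuous definable path has finite length and has limits at its endpoints.\bigskip

\noindent {\bf Proof of Theorem \ref{tame}.}~After a similarity, $B=B_{R_0}$. We discard the circles missing $B$, so that $\cal P$ is definable. Assume that all the radii are at most one. We choose a definable set $W\subseteq {\cal C}$ such that $p\mapsto C(p)$ is a bijection from $W$ onto $\cal P$. As $W$ is bounded, we can triangulate $\overline{W}\subseteq {\cal C}$ so that $W$ is a union of open simplices.

 If $\Delta$ is one of them, then $(p,w)\mapsto p(w)$ is a continuous injection from $\Delta\times\T$ into $\R^3$. So $\Delta$ has dimension at most two. The simplices of dimension at most one cover a null set. The other ones give finitely many definable cells, whose bodies are pairwise disjoint and cover almost every point of $B$. Their perimeters are finite, so that Theorem \ref{key} gives $P$.

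 The set $X_P$ is closed, and it is definable before the change of parameter making the loops Lipschitz. It is therefore a finite union of points, closed arcs and whole components of $X$. The isolated points affect neither (a) nor (b) in Theorem \ref{key}. Removing them, we get a system with finitely many components which contradicts Lemma \ref{finite}, applied with $R=K$.\eop

\noindent {\bf Proof of Corollary \ref{cortame}.}~(a) We apply Theorem \ref{tame} to a large ball.\bigskip

\noindent (b) The stereographic projection is semialgebraic, is Lipschitz away from its pole, and sends the circles avoiding the pole to circles. If $r$ is small, then the members of the partition which meet the pre-image of $B_1$ are sent to circles of radius at most $1/R_0$. These circles cover $B_1$, which contradicts Theorem \ref{tame}.\eop

\section{$\!\!\!\!\!\!$ Study of families of unit circles}

 In Theorem \ref{perim}, the set $X_P$ may be a Cantor set of positive measure, and Lemma \ref{finite} does not apply to it directly. We will see that, modulo two, it can be replaced with finitely many arcs. We refer to [B-C-R] for the facts about semialgebraic sets. The first lemma is a special case of a classical fact, and we include a short proof.

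\begin{lem} \label{dim} Let $P$ be an irreducible polynomial which is not the equation of a plane or a sphere. Then the unit circles contained in $Z(P)$ form a semialgebraic set of dimension at most one in the manifold of unit circles.\end{lem}

\pf Let $S$ be the smooth surface $\{ x\in Z(P)\mid\nabla P(x)\not= 0\}$. The algebraic set $Z(P)\setminus S$ has dimension at most one. So it contains finitely many circles, and meets the other ones in finite sets.

 Let $\II$ be the second fundamental form of $S$, for a local unit normal $\bf n$. Consider an arc of a unit circle in $S$, parametrized by arc length, with Darboux frame $(v,u,{\bf n})$ and geodesic curvature $k_g$. Then
$$v'=k_gu+\II (v,v)\,{\bf n}\mbox{,}\qquad k_g^2+\II (v,v)^2=1.$$
In particular, a point and a tangent vector leave at most two possibilities for the circle. The derivative of $\II (v,v)$ along the arc is $(\nabla_v\II )(v,v)+2k_g\II (v,u)$, and $u'\cdot {\bf n}=\II (v,u)$. As $v''=-v$ is orthogonal to $\bf n$, we get $(\nabla_v\II )(v,v)=-3k_g\II (v,u)$. Thus
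$$\big( (\nabla_v\II )(v,v)\big)^2=9\,\big( 1-\II (v,v)^2\big)\,\II (v,u)^2.\leqno (**)$$

 Assume that our set of circles has dimension at least two. Their unit tangent vectors then form a semialgebraic subset of dimension three of the unit tangent bundle of $S$, and this subset has nonempty interior. So there is a nonempty open set of points $x\in S$ at which $(**)$ holds for an interval of directions $v$.

 Fix such an $x$, and let $\theta$ be the angle between $v$ and a principal direction. We can write $\II (v,v)=h+k\cos 2\theta$ and $\II (v,u)^2=k^2\sin^22\theta$. The two sides of $(**)$ are trigonometric polynomials in $\theta$, and are therefore equal. The left one has degree at most six, and the coefficient of $\cos 8\theta$ in the right one is $9k^4/8$. So $k=0$, which means that $x$ is an umbilic.

 It follows that a nonempty open subset of $S$ lies in a plane or a sphere. As $P$ is irreducible, it is the equation of this plane or sphere, a contradiction.\eop

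 The next proof uses the usual averaging argument showing that measurable solutions of functional equations are continuous (see [J]).

\begin{lem} \label{regular} Let $\gamma$ be a system of unit circles, and $P\in\Pi$ be as in Lemma \ref{dim}. We assume that $X_P$ is balanced in $B_{K+5}$. Then the parity of $n_{X_P}$ is almost everywhere constant in $B_K$.\end{lem}

\pf Consider the unit circles contained in $Z(P)$ whose center is in $B_{K+6}$. By Lemma \ref{dim}, all but finitely many of them can be listed without repetition as $C\big(\delta (u)\big)$, $u\in Y$. Here $Y$ is a finite disjoint union of bounded open intervals, and $\delta :Y\rightarrow {\cal C}$ is smooth and semialgebraic. We set
$$k(u):=\#\big\{ s\in X\mid C_s=C\big(\delta (u)\big)\big\}\mbox{,}\qquad\Phi (u,t):=\delta (u)(t)\quad (t\in\T ).$$
The function $k$ is measurable, since the sets $\{ k\geq j\}$ are analytic. Let $\chi$ be the characteristic function of the set where $k$ is finite and odd. By assumption,
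$$\sum_{(u,t)\in\Phi^{-1}(\{ x\} )}k(u)\mbox{ is even, for }\Ha^2\mbox{-almost every }x\in B_{K+5}.\leqno (\dagger )$$

\noindent $\bullet$ By semialgebraic triviality and Sard's theorem (see Chapter 9 in [B-C-R]), there is a closed semialgebraic set $Q$ of dimension at most one such that $\Phi [Y\times\T ]\setminus Q$ is a smooth surface, over which $\Phi$ is a finite covering and a local diffeomorphism. Locally, each sheet of this covering gives a smooth foliation of the surface by arcs of circles.

 Two sheets cannot give foliations tangent to each other on a nonempty open set. Indeed, they would have the same leaves there, and our list has no repetition. So the semialgebraic set of points of tangency has dimension at most one, and we add its closure to $Q$. Note that $Q$ contains only finitely many circles.\bigskip

\noindent $\bullet$ Let $Y'$ be the set of $u\in Y$ such that the center of $\delta (u)$ is in $B_{K+3}$. It is a finite union of open intervals. For all but finitely many $u_0\in Y'$, there is $t_0$ with $\Phi (u_0,t_0)\notin Q$, and this point is in $B_{K+5}$.

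 If $(u,t)$ is in a small rectangle $U\times J$ around $(u_0,t_0)$, then the other circles of the list passing through $\Phi (u,t)$ have parameters $u_1(u,t),\ldots ,u_q(u,t)$, where $q\geq 0$. The $u_j$'s are smooth, and $\partial_tu_j$ is bounded away from zero since the foliations are transverse. By $(\dagger )$, for almost every $(u,t)\in U\times J$, $k(u)$ is finite and
$$(-1)^{\chi (u)}=\prod_{1\leq j\leq q}\ (-1)^{\chi (u_j(u,t))}.$$
If $f$ is bounded and measurable, then $u\mapsto f\big( u_j(u,\cdot )\big)$ is continuous from $U$ into $L^1(J)$. Indeed, this is clear when $f$ is continuous, and the general case follows by approximation in $L^1$, thanks to the bound on $\partial_tu_j$. So the average over $J$ of the right-hand side is a continuous function of $u$. It is equal to $(-1)^{\chi (u)}$ almost everywhere, and is therefore constant. Thus $\chi$ is almost everywhere constant on $U$.\bigskip

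\noindent $\bullet$ This shows that, almost everywhere on $Y'$, $k$ is finite and $\chi$ is the characteristic function of a finite union of disjoint open intervals. The restrictions of $\delta$ to these intervals are bounded semialgebraic paths. After adding their endpoints and changing the parameter, they form a system with finitely many components. We call its domain $\tilde X$.

 A unit circle meeting $B_{K+2}$, or whose disc meets $B_K$, has its center in $B_{K+3}$. Moreover, for a null set of parameters $u$, the circles cover an $\Ha^2$-null set and the discs cover a null set. Thus $m_{\tilde X}\equiv m_{X_P}$ modulo two $\Ha^2$-almost everywhere in $B_{K+2}$, and $n_{\tilde X}\equiv n_{X_P}$ modulo two almost everywhere in $B_K$. We conclude by applying Lemma \ref{finite} to $\tilde X$.\eop

\noindent {\bf Proof of Theorem \ref{perim}.}~We may assume that $B=B_{R_0}$. Suppose that the cells whose body meets $B$ have summable perimeters, and let $\gamma$ be their boundary system. By continuity, it is made of unit circles. As $N\times\T$ is $\Ha^3$-null, the circles $C(p)$ with $p\in N$ cover a null set. So the bodies cover almost every point of $B$, and Theorem \ref{key} gives a heavy $P$. By Lemma \ref{regular}, $S:=Z(P)$ has to be a plane or a sphere.

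 As $P$ is heavy, the set $W:=\bigcup_{s\in X_P}C_s\subseteq S$ has positive $\Ha^2$-measure. We will show that it is $\Ha^2$-null.\bigskip

\noindent $\bullet$ We first check that $W$ meets no body. By invariance of domain, $(u,w)\mapsto\varphi_i(u)(w)$ is a homeomorphism from $(\D\setminus\T )\times\T$ onto $V(\varphi_i)$, which is open. A point $x$ of a boundary circle of $\varphi_i$ is a limit of points $\varphi_i(u_l)(w)$, where $u_l\in\D\setminus\T$ tends to a point of $\T$. So $x\in\overline{V(\varphi_i)}\setminus V(\varphi_i)$. The other bodies are open and disjoint from $V(\varphi_i)$, so that they do not contain $x$ either. As $\cal P$ covers $\R^3$, we get
$$W\subseteq\bigcup_{p\in N}\ C(p)\cap S.$$

\noindent $\bullet$ Only countably many members of $\cal P$ are contained in $S$. Indeed, if $S$ is a sphere of radius at most one, then there is at most one of them. Otherwise, disjoint unit circles of $S$ bound disjoint discs, or disjoint small caps, in $S$. These members of $\cal P$ cover an $\Ha^2$-null set.\bigskip

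\noindent $\bullet$ The other circles meet $S$ in at most two points. So the semialgebraic set
$$\{ (p,x)\in {\cal C}\times S\mid x\in C(p)\ \wedge\ C(p)\not\subseteq S\}$$
is a finite union of graphs of smooth maps defined on submanifolds of $\R^9$. These maps are locally Lipschitz, and therefore send $N$ to an $\Ha^2$-null set. Thus $\Ha^2(W)=0$, which is the desired contradiction.\eop

\noindent {\bf Proof of Corollary \ref{corlip}.}~As in the proof of Theorem \ref{tame}, the simplices have dimension at most two. Those of dimension at most one give an $\Ha^2$-null subset of $\cal C$. The triangles give cells of finite perimeter with pairwise disjoint bodies, and only finitely many of these bodies meet $B_{R_0}$. This contradicts Theorem \ref{perim}.\eop

\section{$\!\!\!\!\!\!$ References}

\noindent [A-F-H-P]\ \ D. Asimov, F. Frick, M. Harrison and W. Pegden, Unit sphere fibrations in Euclidean space, {\it arXiv:2210.13981}

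\noindent [B-C-R]\ \ J. Bochnak, M. Coste and M.-F. Roy, {\it Real algebraic geometry,} Springer-Verlag, 1998

\noindent [C-C]\ \ J. H. Conway and H. T. Croft, Covering a sphere with congruent great-circle arcs, {\it Proc. Cambridge Philos. Soc.} 60 (1964), 787-800

\noindent [D]\ \ L. van den Dries, {\it Tame topology and o-minimal structures,} Cambridge University Press, 1998

\noindent [Fa]\ \ A. Fatalini, Partitions of $\R^3$ into unit circles with no well-ordering of the reals, {\it arXiv:2501.03131}

\noindent [Fe]\ \ H. Federer, {\it Geometric measure theory,} Springer-Verlag, 1969

\noindent [G-K]\ \ L. Guth and N. H. Katz, Algebraic methods in discrete analogs of the Kakeya problem, {\it Adv. Math.} 225 (2010), 2828-2839

\noindent [H]\ \ A. Hatcher, {\it Algebraic topology,} Cambridge University Press, 2002

\noindent [J]\ \ A. J\'arai, {\it Regularity properties of functional equations in several variables,} Springer, 2005

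\noindent [J-W]\ \ M. Jonsson and J. W\"astlund, Partitions of $\R^3$ into curves, {\it Math. Scand.} 83 (1998), 192-204

\noindent [K]\ \ A. Kharazishvili, Some partitions consisting of Jordan curves, {\it Georgian Math. J.} 3, 3 (1996), 233-238

\noindent [M]\ \ R. D. Mauldin, On sets which meet each line in exactly two points, {\it Bull. London Math. Soc.} 30 (1998), 397-403

\noindent [MO]\ \ Is it possible to partition $\R^3$ into unit circles?, {\it MathOverflow,} question 28647

\noindent [S-K]\ \ M. Skopenkov and R. Krasauskas, Surfaces containing two circles through each point, {\it Math. Ann.} 373 (2019), 1299-1327

\noindent [S]\ \ A. Szulkin, $\R^3$ is the union of disjoint circles, {\it Amer. Math. Monthly} 90 (1983), 640-641

\end{document}
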